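\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Tot}{\mathsf{Tot}_X}

\begin{document}

\title{\textbf{Integer eigenvalues from one swap}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pedestal matrix of a finite poset records, by formal variables, the
descents of one linear extension relative to another. Kenyon, Kontsevich,
Ogievetsky, Pohoata, Sawin and Shlosman proved that its eigenvalues are integer
linear forms in these variables. We give a short proof which works with the
matrix itself and uses only the exchange of two neighbouring letters. It
exhibits every eigenvalue as an explicit signed sum of matrix entries.
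\end{abstract}

\section{The statement of the main result}

Let $X$ be a poset with $n$ elements. We write a linear extension of $X$ as a
word $Q=q_1q_2\dots q_n$ which lists every element once, with $u$ before $v$
whenever $u\prec v$. The set of these words is denoted by $\Tot$. For
$P,Q\in\Tot$ and $1\le k\le n-1$ put
\[
\varepsilon_{PQ}(k)=
\begin{cases}
1 & \text{if $q_{k+1}$ comes before $q_k$ in $P$,}\\
0 & \text{otherwise.}
\end{cases}
\]
Take one formal variable $a_\varepsilon$ for each
$\varepsilon\in\{0,1\}^{n-1}$. The \textit{pedestal matrix} $M=M^X$ has the
entries
\[
M_{PQ}=a_{\varepsilon_{PQ}},\qquad P,Q\in\Tot .
\]

For instance, if $X=\{u,v,w\}$ and $u\prec v$ is the only relation, then the
linear extensions are $uvw$, $uwv$, $wuv$, and
\[
M=\begin{pmatrix}
a_{00}&a_{01}&a_{10}\\
a_{01}&a_{00}&a_{10}\\
a_{01}&a_{10}&a_{00}
\end{pmatrix}
\]
has the eigenvalues $a_{00}+a_{01}+a_{10}$, $a_{00}-a_{01}$ and
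$a_{00}-a_{10}$. The following theorem was conjectured by Ogievetsky and proved
in \cite{KKOPSS}.

\begin{theorem}\label{main}
Let $X$ be any finite poset. Then $\det M^X$ is a non-zero polynomial in the
variables $a_\varepsilon$, and each eigenvalue of $M^X$ is a
$\mathbb{Z}$-linear combination of these variables.
\end{theorem}

\noindent Eigenvalues are taken in an algebraic closure $K$ of the field of
rational functions in the $a_\varepsilon$ over $\mathbb{Q}$.

\vskip.2cm
The proof in \cite{KKOPSS} has two stages. First, an inclusion-exclusion
identity expands $M$ in the operators of the filter semigroup, which come from
the hyperplane walks of \cite{BHR,BD}. Second, these operators are extended to
all permutations and then to all tournaments, where they become tensor products
and can be triangularized together. The second stage can be replaced by other
treatments of such walks \cite{AD,Br,De,Ste}, but each of them needs the
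expansion from the first stage as its input. The proof below uses neither
stage. It consists of one involution on $\Tot$ and one minimal choice, and it
relies on no outside result.

\vskip.2cm
Our tool is the constancy of certain partial row sums of $M$
(Lemma~\ref{cells}), and it has several precedents. It can be deduced from
Stanley's theory of $(P,\omega)$-partitions \cite{St}. The case of full row
sums is the theorem of Ogievetsky and Shlosman \cite{OS}, who asked for a
direct proof of it. The analogue for hyperplane walks, proved with the face
product, is due to Athanasiadis and Diaconis \cite[Proposition 3.1]{AD}; see
also Pike \cite{Pi}. The involution was used for shuffles of two words by
Baker-Jarvis and Sagan \cite{BS}, and the minimal choice is familiar from the
linear algebra proof of the Sauer--Shelah lemma by Frankl and Pach \cite{FP}.
The contribution of this note is the observation that these two devices,
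applied to an eigenvector of $M$, prove all of Theorem~\ref{main}.

\vskip.2cm
Section 2 treats the partial row sums, and Section 3 derives the theorem. An
example is worked out in the Appendix.

\section{Swaps and cells}

By a \textit{pair} we mean a two-element subset of $X$. Two letters are
\textit{neighbours} in a word if they occupy consecutive positions.

\subsection{Swaps}

Fix two incomparable elements $u,v$. For $Q\in\Tot$, let $Q^*$ be $Q$ with $u$
and $v$ exchanged if they are neighbours in $Q$, and let $Q^*=Q$ otherwise. No
pair other than $\{u,v\}$ changes its relative order, so $Q\mapsto Q^*$ is an
involution of $\Tot$. We call it the \textit{swap} of $u$ and $v$.

\begin{lemma}\label{swap}
If $u,v$ are neighbours in $P$, then $M_{P^*Q^*}=M_{PQ}$ for all $Q\in\Tot$.
\end{lemma}

\begin{proof}
If $u,v$ are neighbours in $Q$ too, then we have only exchanged the names of
two letters in both words, which does not affect $\varepsilon_{PQ}$. If they
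are not, then $Q^*=Q$ and none of the pairs $\{q_k,q_{k+1}\}$ is $\{u,v\}$, so
$P$ and $P^*$ order each of these pairs in the same way.
\end{proof}

\subsection{Cells}

Let $D$ be a set of pairs. An \textit{orientation} $\sigma$ of $D$ prescribes,
for every pair in $D$, which of its elements comes first. The linear extensions
that obey $\sigma$ form the \textit{$D$-cell} $C_\sigma$. The $2^{|D|}$ cells,
some of which may be empty, partition $\Tot$. For $D=\varnothing$ the only cell
is $\Tot$.

\begin{lemma}\label{cells}
For any $D$-cell $C$, the sum $\sum_{Q\in C}M_{PQ}$ depends only on the
$D$-cell that contains $P$.
\end{lemma}

\begin{proof}
Let $P\ne P'$ lie in the same $D$-cell. Some two neighbours $u,v$ of $P$ occur
in the opposite order in $P'$, since otherwise the two words would coincide.
Then $u,v$ are incomparable and $\{u,v\}\notin D$, so their swap permutes each
$D$-cell. By Lemma~\ref{swap},
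\[
\sum_{Q\in C}M_{PQ}=\sum_{Q\in C}M_{P^*Q^*}=\sum_{Q\in C}M_{P^*Q}.
\]
The word $P^*$ lies in the same cell as $P$, and it disagrees with $P'$ on one
pair fewer. Repeating this step, we arrive at $P'$.
\end{proof}

\section{Proof of the main result}

We first dispose of the determinant. We then take any left eigenvector and find
a set $D$ for which its sums over the $D$-cells are all $\pm1$, after scaling.
The eigenvalue can be read off from these sums.

\subsection{The determinant}

The function $\varepsilon_{PQ}$ vanishes identically exactly when $P=Q$. Setting
$a_{0\dots0}=1$ and all other variables to $0$ therefore turns $M$ into the
identity matrix. Hence $\det M\neq0$.

\subsection{The eigenvalues}

Let $\lambda\in K$ be an eigenvalue, and let $y\ne0$ be a row vector over $K$
with $yM=\lambda y$. Write $y(C)=\sum_{P\in C}y_P$. Choose a set of pairs $D$,
\textit{as small as possible}, which has a cell $C_\sigma$ with
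$y(C_\sigma)\neq0$. Such sets exist, because every single linear extension is a
cell for the set of all pairs. Scale $y$ so that $y(C_\sigma)=1$.

If two orientations $\tau,\tau'$ of $D$ differ on just one pair $e$, then the
disjoint union of $C_\tau$ and $C_{\tau'}$ is a $(D\setminus\{e\})$-cell. So
$y(C_\tau)+y(C_{\tau'})=0$ by the minimality of $D$. Reversing pairs one at a
time, we get
\[
y(C_\tau)=(-1)^{d(\sigma,\tau)}\quad\text{for every orientation $\tau$ of $D$,}
\]
where $d(\sigma,\tau)$ counts the pairs on which $\sigma$ and $\tau$ differ. In
particular no $D$-cell is empty, and we can pick $P_\tau\in C_\tau$ for each
$\tau$.

Now add up the equations $\lambda y_Q=\sum_Py_PM_{PQ}$ over $Q\in C_\sigma$.
The result is $\lambda=\sum_Py_P\sum_{Q\in C_\sigma}M_{PQ}$. By
Lemma~\ref{cells} the inner sum is constant as $P$ runs through a cell
$C_\tau$, so
\begin{equation}\label{formula}
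\lambda=\sum_{\tau}(-1)^{d(\sigma,\tau)}\sum_{Q\in C_\sigma}M_{P_\tau Q}.
\end{equation}
This is a signed sum of the variables $a_\varepsilon$, and Theorem~\ref{main}
is proved.\ \rule{0.5em}{0.5em}

\vskip.3cm
The two remarks below are not needed for the theorem.

\begin{remark}\label{flag}\rm
Lemma~\ref{cells} also yields the simultaneous triangularization found in
\cite{KKOPSS}. Write $M=\sum_\varepsilon a_\varepsilon B_\varepsilon$, and let
$V_D\subset\mathbb{Q}^{\Tot}$ be spanned by the indicator columns
$\mathbf{1}_C$ of the $D$-cells. The lemma says that every $B_\varepsilon$
preserves $V_D$. Put $W_D=\sum_{e\in D}V_{D\setminus\{e\}}\subset V_D$. When
$\tau,\tau'$ differ on one pair, we have
$\mathbf{1}_{C_\tau}+\mathbf{1}_{C_{\tau'}}\in W_D$, whence
$\dim V_D/W_D\le1$. List all sets of pairs $D_1,D_2,\dots$ by non-decreasing
size. The invariant subspaces $V_{D_1}+\dots+V_{D_j}$ then grow by at most one
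dimension at each step and exhaust $\mathbb{Q}^{\Tot}$. So the $B_\varepsilon$
are triangular in a common rational basis, and they generate a solvable Lie
algebra.
\end{remark}

\begin{remark}\label{converse}\rm
Conversely, (\ref{formula}) is an eigenvalue for \textit{every} $D$ without
empty cells. Indeed, for such $D$ the vectors $\mathbf{1}_{C_\tau}$ form a
basis of $V_D$, and the linear functional
$\mathbf{1}_{C_\tau}\mapsto(-1)^{d(\sigma,\tau)}$ vanishes on $W_D$. Thus
$V_D/W_D$ is a line. After extending scalars to $K$, the matrix $M$ acts on
this line by the value of the functional at $M\mathbf{1}_{C_\sigma}$, which is
the right side of (\ref{formula}).
\end{remark}

\section{Appendix}

\subsection*{Example: the partition $(3,2)$}

Let $X$ be the Young diagram with first row $r,s,t$ and second row $u,v$. Number
its linear extensions from $1$ to $5$ in the order
\[
rusvt,\quad rsuvt,\quad rustv,\quad rsutv,\quad rstuv,
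\]
and abbreviate $a_{0000},a_{0001},a_{0010},a_{0100},a_{0101}$ to
$a_1,\dots,a_5$. Then
\[
M=\begin{pmatrix}
a_1&a_4&a_2&a_5&a_3\\
a_4&a_1&a_5&a_2&a_3\\
a_2&a_5&a_1&a_4&a_3\\
a_5&a_2&a_4&a_1&a_3\\
a_5&a_2&a_4&a_3&a_1
\end{pmatrix}.
\]
Exactly five sets $D$ have no empty cell. In the table, $su$ stands for the
pair $\{s,u\}$, and the first cell in each line is taken as $C_\sigma$.
\[
\begin{array}{l|l|l}
D&\text{cells}&\text{value of (\ref{formula})}\\ \hline
\varnothing&\{1,2,3,4,5\}&a_1+a_2+a_3+a_4+a_5\\
\{su\}&\{1,3\},\ \{2,4,5\}&(a_1+a_2)-(a_4+a_5)\\
\{tv\}&\{1,2\},\ \{3,4,5\}&(a_1+a_4)-(a_2+a_5)\\
\{tu\}&\{5\},\ \{1,2,3,4\}&a_1-a_3\\
\{su,tv\}&\{1\},\ \{2\},\ \{3\},\ \{4,5\}&a_1-a_4-a_2+a_5
\end{array}
\]
The last column agrees with the spectrum listed for this shape in
\cite{KKOPSS}.

\end{document}
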